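# Hopfions in frustrated magnets: a short proof without computer assistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacho and Melcher proved that a fourth-order model of frustrated magnets has minimizers in infinitely many Hopf classes, and in the unit class for large fields. They also identified the large-field limit. We give a short proof of all these results. A pointwise rotation that removes the weak limit of a minimizing sequence replaces their concentration-compactness analysis. Plancherel's theorem and a few polynomial integrals replace the sharp Sobolev inequality and their computer-assisted estimate. The threshold for the field improves from $7.69$ to $3$.

## 1. Introduction

Let $\mathbf e=(0,0,1)$ and
$$\mathcal M=\{m:\mathbb R^3\to S^2 \;:\; m-\mathbf e\in H^2(\mathbb R^3;\mathbb R^3)\}.$$
Each $m\in\mathcal M$ extends continuously to $S^3=\mathbb R^3\cup\{\infty\}$, so it has a Hopf invariant, or charge, $Q(m)\in\mathbb Z$. For $H>1/4$ put
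$$\mathcal E_H(m)=\frac12\int_{\mathbb R^3}|\Delta m|^2-|\nabla m|^2+H|m-\mathbf e|^2,\qquad I_k(H)=\inf\{\mathcal E_H(m):m\in\mathcal M,\ Q(m)=k\}.$$

**Theorem.**

**(a)** For every $H>1/4$, the infimum $I_k(H)$ is attained for infinitely many $k$.

**(b)** For every $H\ge3$, the infimum $I_1(H)$ is attained.

**(c)** Let $m_H$ be any minimizer for $I_1(H)$. As $H\to\infty$,
$$\|m_H-\mathbf e\|_{H^1}\to0,\qquad \|\Delta m_H\|_{L^2}\to\infty .$$
Every sequence $H_j\to\infty$ has a subsequence along which, for suitable $y_j\in\mathbb R^3$, the maps $m_{H_j}(H_j^{-1/4}(\cdot-y_j))$ converge strongly in $H^2$, hence uniformly. The limit has charge $1$ and minimizes $\frac12\int|\Delta m|^2+|m-\mathbf e|^2$ among maps of charge $1$ in $\mathcal M$.

### Previous results

These are Theorems 1 and 2 of Bacho and Melcher [2], who obtain (b) for $H\ge7.69$. To my knowledge, theirs is the only earlier proof. Their proofs of (b) and (c) rest on integrals evaluated in ball arithmetic, even if no explicit threshold is wanted.

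Harland [6] had proved a lower bound $I_k(H)\ge C(H)|k|^{3/4}$ of Vakulenko–Kapitanskii type. Lin and Yang [9, 10] proved analogues of (a) and (b) for the Faddeev model. Li [8] treated the two-dimensional version of $\mathcal E_H$.

### What is new

Like [2, 9, 10], we deduce existence from Lions' strict subadditivity condition [11]. We also verify it from sublinear growth in (a), and by comparing a test map with a lower bound in (b). The new contribution is a simpler argument for each step.

| Step | In [2] | Here |
|---|---|---|
| Compactness | Lions' trichotomy, local elliptic estimates, cut-offs on annuli, Biot–Savart estimates to split the charge | One substitution $m_n\mapsto R^{T}m_n$ |
| Infinitely many charges | Maps imported from [9], the $\lvert k\rvert^{3/4}$ lower bound, an iterated decomposition | One explicit family and one extremal choice of $k$ |
| Lower bound | The sharp Sobolev inequality | Plancherel's theorem, with a better constant |
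| Test map | Transcendental integrals, by computer | Polynomial integrals, by hand |

The first row is the main point. The substitution splits the charge exactly, so the nonlocality of the Hopf invariant never has to be estimated. It also gives strong $H^2$ convergence directly, which makes (c) immediate. No result of [2] is used.

## 2. Preliminaries

We write $\|\cdot\|_p$ for the $L^p(\mathbb R^3)$ norm. The space $H^2(\mathbb R^3)$ is an algebra and embeds in $C_0\cap W^{1,4}$. Composition with a smooth function vanishing at $0$ acts continuously on it.

Let $\mathcal M_c$ be the set of smooth maps in $\mathcal M$ that equal $\mathbf e$ outside a ball. It is $H^2$-dense in $\mathcal M$: approximate $m-\mathbf e$ by $u\in C_c^\infty$ and normalize $\mathbf e+u$.

We use three classical facts (see [7, §§4.2, 4.B] and [15]).

* **(Q1)** $Q:\pi_3(S^2)\to\mathbb Z$ is an isomorphism, and the Hopf fibration is a generator. In particular, $Q$ is locally constant on $\mathcal M$, takes every integer value on $\mathcal M_c$, and changes sign under $x\mapsto-x$. A map with $Q\neq0$ is onto.
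* **(Q2)** $Q(g\circ m)=(\deg g)^2Q(m)$ for continuous $g:S^2\to S^2$.
* **(Q3)** For $m\in\mathcal M_c$, the field $F_i=\frac12\varepsilon_{ijk}\,m\cdot(\partial_jm\times\partial_km)$ is divergence free. Moreover $16\pi^2|Q(m)|=|\int A\cdot F|$ for any smooth $A$ with $\operatorname{curl}A=F$.

We rescale as in [2, 8]. For $0\le\beta<2$ let
$$N_\beta(u)=\frac12\int|\Delta u|^2-\beta|\nabla u|^2+|u|^2,\qquad E_\beta(m)=N_\beta(m-\mathbf e),$$
and let $J_k=J_k(\beta)$ be the infimum of $E_\beta$ over maps of charge $k$. Then $J_{-k}=J_k<\infty$. If $m(x)=w(H^{1/4}x)$, then
$$\mathcal E_H(m)=H^{1/4}E_\beta(w),\qquad \beta=H^{-1/2}.$$
So it suffices to study $E_\beta$. The limit energy in (c) is $E_0$.

Integration by parts gives $\|\nabla u\|_2^2\le\|u\|_2\|\Delta u\|_2\le N_0(u)$. Hence
$$(1-\beta/2)\,N_0\le N_\beta\le N_0. \tag{1}$$
Thus $N_\beta$ is the square of an equivalent Hilbert norm on $H^2$. A map of nonzero charge takes the value $-\mathbf e$, and $H^2\subset L^\infty$. So there is $\delta=\delta(\beta)>0$ with
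$$J_k\ge\delta\qquad\text{for all }k\ne0. \tag{2}$$

## 3. Compactness

In a linear space one subtracts the weak limit from a minimizing sequence, as in Brezis and Lieb [3]. Subtraction destroys the constraint $|m|=1$, so we rotate the weak limit to $\mathbf e$ instead. Group-valued lifts are a standard tool; see [1] for their use in the Faddeev model.

**Lemma 1.** For each $m\in\mathcal M$ there is $R:\mathbb R^3\to SO(3)$ with $R-I\in H^2$ and $R\mathbf e=m$. It satisfies
$$Q(Rw)=Q(m)+Q(w)\qquad\text{for all }w\in\mathcal M. \tag{3}$$

*Proof.* Choose $\tilde m\in\mathcal M_c$ with $|m-\tilde m|<1$. The map $SO(3)\to S^2$, $R\mapsto R\mathbf e$, is a circle bundle and $\mathbb R^3$ is contractible. So $\tilde m=\tilde R\mathbf e$ for some smooth $\tilde R:\mathbb R^3\to SO(3)$.

Outside a ball, $\tilde R$ is a rotation about $\mathbf e$. That region is simply connected, so the angle can be chosen as a smooth real function. Take $\alpha\in C^\infty(\mathbb R^3)$ equal to this angle for large $|x|$, and multiply $\tilde R$ on the right by the rotation about $\mathbf e$ through $-\alpha$. We may thus assume that $\tilde R=I$ outside a ball.

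Let $T(v)=2\,v\otimes v/|v|^2-I$ be the half-turn about $v$. Then $T(\tilde m)$ fixes $\tilde m$, and $T(m+\tilde m)$ sends $\tilde m$ to $m$. So
$$R=T(m+\tilde m)\,T(\tilde m)\,\tilde R$$
satisfies $R\mathbf e=m$. Since $|m+\tilde m|>1$, each factor differs from its value at infinity by an $H^2$ function. The product of those values is $I$, so $R-I\in H^2$.

For (3), regard $R$ and $w$ as based maps on $S^3$. Deform them so that $R=I$ on one hemisphere and $w=\mathbf e$ on the other. Then $Rw$ equals $w$ on the first hemisphere and $R\mathbf e$ on the second. This is the definition of the sum in $\pi_3(S^2)$. ∎

**Proposition 2.** Let $0\le\beta<2$ and $k\ne0$. Suppose that
$$J_k<J_\ell+J_{k-\ell}\qquad\text{for all }\ell\in\mathbb Z\setminus\{0,k\}. \tag{4}$$
Then every minimizing sequence for $J_k$ has a subsequence that, after translations, converges strongly in $H^2$ to a minimizer.

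*Proof.* Each map $m_n$ of the sequence is onto, so we translate it to have $m_n(0)=-\mathbf e$. By (1), along a subsequence, $v_n:=m_n-m\rightharpoonup0$ in $H^2$ for some $m\in\mathbf e+H^2$. Point evaluations are continuous on $H^2$, so $v_n\to0$ pointwise. Hence $m\in\mathcal M$ and $m(0)=-\mathbf e$, and in particular $E_\beta(m)>0$. Expanding the Hilbert norm gives
$$J_k=E_\beta(m)+\lim_n N_\beta(v_n). \tag{5}$$

Let $\ell=Q(m)$, take $R$ from Lemma 1, and put $w_n=R^Tm_n\in\mathcal M$. By (3), $Q(w_n)=k-\ell$. Since $R^Tm=\mathbf e$,
$$\begin{aligned}
w_n-\mathbf e&=R^Tv_n,\\
\nabla w_n&=R^T\nabla v_n+(\nabla R^T)v_n,\\
\Delta w_n&=R^T\Delta v_n+2\nabla R^T\cdot\nabla v_n+(\Delta R^T)v_n .
\end{aligned}$$

The three terms containing derivatives of $R$ tend to $0$ in $L^2$. For $(\nabla R^T)v_n$ and $(\Delta R^T)v_n$ this is dominated convergence, as $|v_n|\le2$. For the remaining term, note that $|\nabla v_n|^2$ is bounded in $L^2$ and tends to $0$ in $L^1_{\rm loc}$ by Rellich's theorem. So it tends weakly to $0$ in $L^2$. As $|\nabla R|^2\in L^2$, we get $\int|\nabla R|^2|\nabla v_n|^2\to0$.

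Since $R^T$ preserves lengths, $E_\beta(w_n)=N_\beta(v_n)+o(1)$. Thus (5) yields
$$J_k\ge E_\beta(m)+J_{k-\ell}\ge J_\ell+J_{k-\ell}.$$
The first inequality excludes $\ell=0$, and then (4) forces $\ell=k$. So $E_\beta(m)\ge J_k$. Now (5) gives $E_\beta(m)=J_k$ and $N_\beta(v_n)\to0$. ∎

## 4. Infinitely many charges: proof of (a)

Fix $\beta\in[0,2)$. We first show that
$$J_{n^4}\le Cn^3\qquad(n\ge1). \tag{6}$$
Constructions of this kind go back to Rivière [12] and Lin and Yang [9].

Take a smooth map $\gamma:[0,1]^2\to S^2$ that equals $\mathbf e$ near the boundary and has degree one. Extend it periodically to $\mathbb R^2$. Identify $[0,1]^2$ with a coordinate square in $S^2\setminus\{\mathbf e\}$. Define $g_n:S^2\to S^2$ by $g_n(y)=\gamma(ny)$ on this square and $g_n=\mathbf e$ elsewhere. Then $|\deg g_n|=n^2$, and the first and second derivatives of $g_n$ are $O(n)$ and $O(n^2)$.

Fix $h\in\mathcal M_c$ of charge $1$. By (Q2), the map $x\mapsto g_n(h(x/n))$ has charge $n^4$. By the chain rule, its first two derivatives are bounded uniformly in $n$. It equals $\mathbf e$ outside a ball of radius $O(n)$. This proves (6).

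Now let $\varepsilon>0$ and
$$\Sigma=\{k\ne0: J_k<\varepsilon|k|\}.$$
By (6), $\Sigma$ is nonempty. Choose $k\in\Sigma$ with $J_k<\delta+\inf_{j\in\Sigma}J_j$.

Suppose (4) fails for some $\ell$. By (2), both $J_\ell$ and $J_{k-\ell}$ are then at most $J_k-\delta$. So neither $\ell$ nor $k-\ell$ lies in $\Sigma$, and
$$J_k\ge J_\ell+J_{k-\ell}\ge\varepsilon|\ell|+\varepsilon|k-\ell|\ge\varepsilon|k|.$$
This contradicts $k\in\Sigma$. Hence (4) holds, and $J_k$ is attained by Proposition 2. Since $|k|>J_k/\varepsilon\ge\delta/\varepsilon$ and $\varepsilon$ is arbitrary, (a) follows. ∎

## 5. Unit charge: proof of (b)

We need a lower and an upper bound, both for $E_0$ only. The lower bound uses the helical decomposition familiar from fluid mechanics [4].

**Lemma 3.** For $m\in\mathcal M$ put $a=\|m-\mathbf e\|_2^2$ and $b=\|\Delta m\|_2^2$. Then
$$ab^3\ge\frac{2^{23}\pi^8}{9}\,|Q(m)|^3\qquad\text{and}\qquad E_0(m)\ge269\,|Q(m)|^{3/4}.$$

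*Proof.* By density we may assume $m\in\mathcal M_c$, and also $a>0$. Let $F$ be as in (Q3). Its length is the product of the two singular values of $Dm:\mathbb R^3\to T_mS^2$. Hence, as in [2, 6],
$$2|F|\le|\nabla m|^2=-m\cdot\Delta m\le|\Delta m|.$$
It follows that
$$\|F\|_2^2\le \frac b4,\qquad \|F\|_1^2\le\frac14\|\nabla m\|_2^4\le \frac{ab}4. \tag{7}$$

Write $\hat F(\xi)=\int e^{-ix\cdot\xi}F\,dx$, and define $A$ by $\hat A=i\xi\times\hat F/|\xi|^2$, so that $\operatorname{curl}A=F$. For $\xi\ne0$ let $(p,q,\xi/|\xi|)$ be a positively oriented orthonormal basis. The Hermitian operator $v\mapsto i\xi\times v$ annihilates $\xi$ and has eigenvalues $\pm|\xi|$ on $h_\pm=(p\pm iq)/\sqrt2$. By Plancherel's theorem,
$$\int A\cdot F=\frac1{(2\pi)^3}\int\frac{G(\xi)}{|\xi|}\,d\xi,\qquad G=|\hat F\cdot\bar h_+|^2-|\hat F\cdot\bar h_-|^2 .$$

Clearly $|G|\le|\hat F|^2$. Since $F$ is real, $|F(x)\cdot\bar h_\pm|\le|F(x)|/\sqrt2$, and so also $|G|\le\frac12\|F\|_1^2$. For any $\rho>0$,
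$$\frac1{|\xi|}\le\frac1\rho+\Big(\frac1{|\xi|}-\frac1\rho\Big)_+,\qquad \int\Big(\frac1{|\xi|}-\frac1\rho\Big)_+d\xi=\frac{2\pi\rho^2}3 .$$
Use the first bound on $G$ with the first summand, and the second bound with the second. By (Q3) and (7),
$$16\pi^2|Q|\le\frac{\|F\|_2^2}{\rho}+\frac{\rho^2\|F\|_1^2}{24\pi^2}\le\frac b{4\rho}\Big(1+\frac{\rho^3a}{24\pi^2}\Big).$$
Choose $\rho^3=12\pi^2/a$. The right side becomes $3b/(8\rho)$, and cubing gives the first claim. The second follows from the AM–GM inequality:
$$E_0=\frac12\Big(a+\frac b3+\frac b3+\frac b3\Big)\ge2\Big(\frac{ab^3}{27}\Big)^{1/4}\ge\Big(\frac{2^{27}}{3^5}\Big)^{1/4}\pi^2|Q|^{3/4}.$$
The constant exceeds $27.26\cdot9.869>269$. ∎

For comparison, the constant obtained in [2] from the sharp Sobolev inequality [5] is $2^5\,3^{-3/8}\pi^2\approx209$. The recent sharp curl–Sobolev inequality of Wang and Zhang [14] would give a larger constant than ours, but we do not need it.

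For the upper bound we use Skyrme's hedgehog [13], as [2] does, but with a quadratic profile of compact support.

**Lemma 4.** $J_1(0)<750$.

*Proof.* Write $r=|x|$ and $\omega=x/r$. Let
$$f(r)=\pi(1-r)^2\quad(r\le1),\qquad f(r)=0\quad(r\ge1).$$
Let $R(x)$ be the rotation about $\omega$ through the angle $2f(r)$, and put $m=R\mathbf e$. Explicitly,
$$R=I+sK+cK^2,\qquad Kv=\omega\times v,\quad s=\sin2f,\quad c=1-\cos2f .$$
Near $r=0$, both $s/r$ and $c/r^2$ are smooth functions of $r$, while $rK$ is linear in $x$. Also $f(1)=f'(1)=0$. So $R\in C^{1,1}$ and $m\in\mathcal M$.

The rotation $R$ is conjugation by the unit quaternion $\cos f+\omega\sin f$. This quaternion field maps the open unit ball homeomorphically onto $S^3\setminus\{1\}$ and equals $1$ elsewhere, so it has degree $\pm1$. Its composition with the Hopf fibration is $m$. Hence $Q(m)=\pm1$.

*Reduction to radial integrals.* We use the Hilbert–Schmidt norm on matrices. For $O\in SO(3)$ we have $R(Ox)=OR(x)O^T$. So $\|(R-I)v\|_2$ and $\|(\Delta R)v\|_2$ do not depend on the unit vector $v$, and
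$$\|m-\mathbf e\|_2^2=\tfrac13\|R-I\|_2^2,\qquad\|\Delta m\|_2^2=\tfrac13\|\Delta R\|_2^2 .$$

Write $K^2=S-\frac23I$, where $S=\omega\otimes\omega-\frac13I$. The matrices $I,K,S$ are mutually orthogonal, with squared norms $3,2,\frac23$. Their entries are spherical harmonics of degrees $0,1,2$. With $D=\partial_r^2+\frac2r\partial_r-\frac2{r^2}$, it follows that
$$\Delta R=(Ds)K+\Big(Dc-\frac{4c}{r^2}\Big)S-\frac23\Big(Dc+\frac{2c}{r^2}\Big)I .$$
Put $z=e^{2if}-1=-c+is$. Since $c=2\sin^2f$, we get
$$|R-I|^2=8\sin^2f,\qquad|\Delta R|^2=2|Dz|^2+\frac{64\sin^4f}{r^4}.$$
Expanding the square shows that
$$r^2|Dz|^2=r^2|z''|^2+6|z'|^2+\Big(2r|z'|^2-4\operatorname{Re}(z'\bar z)-\frac{4|z|^2}r\Big)' .$$
The bracket vanishes at $r=0$ and $r=1$. Also $|z'|^2=4f'^2$ and $|z''|^2=4f''^2+16f'^4$. Therefore $\|m-\mathbf e\|_2^2=\frac{32\pi}3X$ and $\|\Delta m\|_2^2=\frac{32\pi}3Y$, where
$$X=\int_0^1r^2\sin^2f\,dr,\qquad Y=\int_0^1\Big(r^2f''^2+4r^2f'^4+6f'^2+\frac{8\sin^4f}{r^2}\Big)dr .$$

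*Estimating the integrals.* The product formula for the cosine gives $\cos(\pi y/2)\le1-y^2$ for $|y|\le1$. With $t=1-r$ and $y=1-2t^2$, this reads $0\le\sin f\le4t^2(1-t^2)$. Put
$$\tau_j=\int_0^1t^j(1-t^2)^2\,dt=\frac8{(j+1)(j+3)(j+5)} .$$
Then
$$X\le16(\tau_4-2\tau_5+\tau_6)=\frac{40}{693},$$
$$\int_0^1\frac{\sin^4f}{r^2}\,dr\le256(\tau_8+2\tau_9+\tau_{10})=\frac{256\cdot877}{45045}<5 .$$
The other three terms of $Y$ are polynomials in $r$. Integrating them gives
$$Y<\frac{4\pi^2}3+\frac{64\pi^4}{105}+8\pi^2+40<13.2+59.4+79+40<192 .$$
Finally, dilate by the factor $6$:
$$J_1(0)\le E_0\big(m(\cdot/6)\big)=\frac{16\pi}3\Big(216X+\frac Y6\Big)<\frac{16\pi}3(12.5+32)<750 .\qquad∎$$

**Corollary 5.** Condition (4) holds for $k=1$ whenever $0\le\beta\le1/\sqrt3$.

*Proof.* For $\ell\ne0,1$ we have $\{|\ell|,|1-\ell|\}=\{j,j+1\}$ for some $j\ge1$. If $j=1$, then (4) reads $J_1<J_1+J_2$, which holds by (2). If $j\ge2$, then (1) and Lemmas 3 and 4 give
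$$J_j+J_{j+1}\ge\Big(1-\frac\beta2\Big)\,269\,\big(2^{3/4}+3^{3/4}\big)>0.71\cdot269\cdot3.96>750>J_1(0)\ge J_1(\beta).\qquad∎$$

Since $H\ge3$ means $\beta\le1/\sqrt3$, part (b) follows from Proposition 2.

## 6. The large-field limit: proof of (c)

The map $w_H(x)=m_H(H^{-1/4}x)$ minimizes $E_\beta$ in charge $1$, where $\beta=H^{-1/2}$. By (1),
$$J_1(0)\le E_0(w_H)\le\frac{J_1(\beta)}{1-\beta/2}\le\frac{J_1(0)}{1-\beta/2}. \tag{8}$$
So for any $H_j\to\infty$, the maps $w_{H_j}$ form a minimizing sequence for $J_1(0)$. Corollary 5 and Proposition 2, both with $\beta=0$, give the asserted strong convergence to a minimizer of $E_0$ of charge $1$.

By (8), $w_H-\mathbf e$ is bounded in $H^2$. The first inequality of Lemma 3 then bounds $\|\Delta w_H\|_2$ away from zero. Undoing the scaling,
$$\|m_H-\mathbf e\|_{H^1}^2=H^{-3/4}\|w_H-\mathbf e\|_2^2+H^{-1/4}\|\nabla w_H\|_2^2\to0,$$
$$\|\Delta m_H\|_2^2=H^{1/4}\|\Delta w_H\|_2^2\to\infty .$$
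This completes the proof of the theorem. ∎

## References

1. D. Auckly, L. Kapitanski, *Analysis of $S^2$-valued maps and Faddeev's model*, Comm. Math. Phys. 256 (2005).
2. G. Bacho, C. Melcher, *Existence and large-field asymptotics of Hopfions in a continuum model of frustrated magnets*, arXiv:2610.13883 (2026).
3. H. Brezis, E. Lieb, *A relation between pointwise convergence of functions and convergence of functionals*, Proc. Amer. Math. Soc. 88 (1983).
4. P. Constantin, A. Majda, *The Beltrami spectrum for incompressible fluid flows*, Comm. Math. Phys. 115 (1988).
5. G. Talenti, *Best constant in Sobolev inequality*, Ann. Mat. Pura Appl. 110 (1976).
6. D. Harland, *Topological energy bounds for frustrated magnets*, arXiv:1903.07591 (2019).
7. A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
8. X. Li, *Existence and strong-field asymptotics of skyrmions in a fourth-order model of frustrated ferromagnets*, arXiv:2609.08255 (2026).
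9. F. Lin, Y. Yang, *Existence of energy minimizers as stable knotted solitons in the Faddeev model*, Comm. Math. Phys. 249 (2004).
10. F. Lin, Y. Yang, *Energy splitting, substantial inequality, and minimization for the Faddeev and Skyrme models*, Comm. Math. Phys. 269 (2007).
11. P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 1*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984).
12. T. Rivière, *Minimizing fibrations and $p$-harmonic maps in homotopy classes from $S^3$ into $S^2$*, Comm. Anal. Geom. 6 (1998).
13. T. H. R. Skyrme, *A non-linear field theory*, Proc. Roy. Soc. London A 260 (1961).
14. G. Wang, M. Zhang, *The sharp curl–Sobolev inequality*, arXiv:2607.23827 (2026).
15. J. H. C. Whitehead, *An expression of Hopf's invariant as an integral*, Proc. Nat. Acad. Sci. USA 33 (1947).
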